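\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\w}[1]{\mathsf{#1}}

\title[The index theorem for the pinwheel tiling]{Counting marked points:\\ a short proof of the index theorem for the pinwheel tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moustafa decomposed the $K_0$-group of the pinwheel $C^*$-algebra and evaluated the trace on it with the measured index theorem for foliated spaces. We give a short proof that uses no index theorem beyond Bott periodicity. Placing a Bott element at every point marked by a local rule gives a class whose trace is the density of the marked points. These classes and one traceless class generate $K_0$. The gap-labelling theorem for the pinwheel tiling follows at the same time. We also repair a factor of two in the original argument.
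\end{abstract}
\maketitle

\section{The theorem}

Let $\Omega$ be the hull of the Conway--Radin pinwheel tiling. The group $G=\R^2\rtimes\T$ of rigid motions acts on it by $\omega g=g^{-1}(\omega)$. Haar measure $|\cdot|$ on $G$ is area times the probability measure on $\T$. Let $\mu$ be an invariant probability measure on $\Omega$, and put
\[
A=C(\Omega)\rtimes G,\qquad \tau(f)=\int_\Omega f(\omega,e)\,d\mu(\omega).
\]
Fix the right- and left-handed prototiles $t^\pm$, each with the origin in its interior. The canonical transversal $\Xi$ consists of the tilings that contain $t^+$ or $t^-$. It carries the measure $\mu^t(U)=\mu(UV)/|V|$, where $V\subset G$ is small and open. Put
\[
M=\mu^t\big(C(\Xi,\Z)\big).
\]
Let $F$ be the set of tilings fixed by a nontrivial element of $\T$, and let $Y=(\Omega\setminus F)/\T$.

The Kasparov products with the Dirac operators $D_2$ and $D_3$, along the orbits of $\R^2$ and of $G$, give maps
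\[
\psi_2:K_0(C(\Omega)\rtimes\T)=K^0_\T(\Omega)\longrightarrow K_0(A),\qquad
\psi_3:K^1(\Omega)\longrightarrow K_0(A).
\]
The first is the equivariant Connes--Thom isomorphism. We write $\Ch$ for the tangential Chern character and $C_{\mu^t}$ for the Ruelle--Sullivan current, which integrates a leafwise $3$-form along the leaves and then against $\mu^t$ \cite{MS}.

\begin{theorem}
There is a decomposition
\[
K^0_\T(\Omega)=\Z\cdot 1\ \oplus\ \Z^6\ \oplus\ K^0(Y),\qquad K^0(Y)\cong\check H^2_c(Y;\Z),
\]
which $\psi_2$ carries to a decomposition of $K_0(A)$. Put $H=\psi_2(K^0(Y))$.
\begin{enumerate}
\item[(a)] $\tau_*\psi_2(1)=0$.
\item[(b)] $\tau_*\psi_2(\Z^6)\subset M$. The six basis elements have traces
$\frac3{22},\frac2{11},\frac3{22},\frac2{11},\frac5{264},\frac1{264}$.
\item[(c)] For every $b\in H$ there is $[u]\in K_1(C(\Omega))$ such that $b=[u]\otimes_{C(\Omega)}[D_3]$ and
\[
\tau_*(b)=\tau_*\big([u]\otimes_{C(\Omega)}[D_3]\big)=\big\langle\Ch[u],[C_{\mu^t}]\big\rangle .
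\]
\item[(d)] $\tau_*(K_0(A))=\tau_*(H)=M$.
\end{enumerate}
\end{theorem}

By (d), the inclusion in (b) holds for every choice of the summand $\Z^6$.

\subsection*{Previous work}
The decomposition, (a), the inclusion in (b) and the formula in (c) form the main theorem of Moustafa \cite{M1}. Its proof constructs bundles by explicit gluing, computes a connecting map and uses a Gysin sequence. It then computes three unbounded Kasparov products and applies Connes' measured index theorem in dimensions two and three. Part (d), the gap-labelling theorem, is obtained in a second paper \cite{M2} by means of Pimsner--Voiculescu cohomology. That paper also shows that $M=\frac1{264}\Z[\frac15]$, which we do not use.

Starling \cite{St} later obtained the abstract group $K_0(A)$ from results of Echterhoff and Emerson and the cohomology computations of \cite{BDHS,FWW}. He does not treat the trace. Matui's recent approach to gap labelling \cite{Ma} concerns free Cantor actions of poly-$\Z$ groups, whereas the action here is not free. I know of no proof of (a)--(c) other than \cite{M1}.

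\subsection*{What is new}
The contribution is the proof, which needs none of the steps of \cite{M1,M2} listed above and no cohomology computation. A single construction gives the generators of $\Z^6$, the generators of $H$ and the unitaries $u$. Each is a Bott element supported in a flow box, and its index is an explicit projection (Lemma~\ref{local}). What remains is a count in the substitution picture (Lemma~\ref{six}).

This count gives the values in (b), and it also closes a gap. In \cite[\S4.5]{M1} the trace of a generator of $\Z^6$ is found to be an odd multiple of the transverse measure of a set $X$. That measure is then equated with the measure of a clopen set $U\subset\Xi$. But $X$ is constructed in \cite[Appendix A]{M1} as a fundamental domain for the half-turn, so its measure is $\frac12\mu^t(U)$. As written, the argument places these traces only in $\frac12M$.

Several ideas have precedents. Projections attached to transversals go back to Connes \cite{Co}. Kaminker and Putnam \cite{KP} related them to Bott periodicity for suspensions of $\Z^n$-actions. Marked centres of symmetric patches appear as extra generators in Walton's pattern-equivariant homology \cite{Wa}. Kites, dominoes and the frequencies of vertex stars appear in Baake, Frettl\"oh and Grimm \cite{BFG}, and the six symmetric tilings are described in \cite{BDHS,FWW}. We prove what we need of all this.

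\section{Standard facts}

\subsection*{Tilings}
The pinwheel substitution $\sigma$ expands by $\sqrt5$ and subdivides each triangle as in Figure~\ref{fig}. We use the following basic properties \cite{R1,R2,RS}.
\begin{itemize}
\item $\Omega$ consists of the tilings all of whose finite patches occur in supertiles. It is compact, connected, metrizable and invariant under reflections.
\item Up to rigid motion there are finitely many patches of diameter below a given bound.
\item $\sigma$ is a bijection of $\Omega$ that commutes with $\T$.
\item The translation action is uniquely ergodic.
\end{itemize}

For a nonempty finite patch $P$ placed in the plane, the set $[P]=\{\omega:P\subset\omega\}$ is compact and totally disconnected. A \emph{marker} is a finite union $Z$ of sets $[P]\T$. It \emph{marks} the point $x$ of a tiling $\omega$ if $\omega-x\in Z$. Thus a marker is a local rule for marking points that commutes with rigid motions.

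By the finiteness property, marked points are uniformly separated. Also, every tiling near $[P]$ contains a slightly moved copy of $P$. So for a small open disc $V\subset\R^2$ about $0$,
\begin{equation}\label{box}
Z\times V\longrightarrow\Omega,\qquad (z,v)\longmapsto zv,
\end{equation}
is an open embedding. It is equivariant for the diagonal action of $\T$. Put $\nu(Z)=\mu(ZV)/|V|$. By unique ergodicity, $\nu(Z)$ is the number of marked points per unit area in every tiling.

If $U\subset\Xi$ is clopen, then $U\T$ is a marker. A tile has no rotational symmetry, so $U\T\cong U\times\T$. Hence $U\times\T V\to\Omega$ is also an open embedding, and $\nu(U\T)=\mu^t(U)$.

\subsection*{$K$-theory}
We treat the two Dirac operators together. Let
\[
(L,\Gamma,n)=(\R^2,\T,2)\quad\text{or}\quad(G,\{e\},3),\qquad B=C(\Omega)\rtimes L .
\]
In both cases $A=B\rtimes\Gamma$. The Green--Julg isomorphism $K_0^\Gamma(B)=K_0(A)$ \cite{Ju} sends an invariant projection $p\in B$ to the constant function $p$ on $\Gamma$.

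The algebra $B$ has a faithful family of representations $\pi_\omega$, $\omega\in\Omega$, on $L^2(L)$. In $\pi_\omega$, a function $f\in C_c(\Omega\times L)$ has kernel $(g,h)\mapsto f(\omega g,g^{-1}h)$, and $f\in C(\Omega)$ acts as multiplication by $g\mapsto f(\omega g)$.

Let $D=D_n$ be the left-invariant Dirac operator on $L^2(L,S)$, where $S=\C^2$ is graded if $n=2$. Let $\chi$ be a smooth odd real function tending to $1$ at $+\infty$. Then $\chi(D)$ acts on the Hilbert module $B\otimes S$. Together with multiplication by $C(\Omega)$, it defines the class $[D_n]\in KK_n^\Gamma(C(\Omega),B)$, and $\psi_n$ is the product with this class. Besides the formal properties of $K$- and $KK$-theory, we use four classical facts.

\begin{enumerate}
\item[(K1)] \emph{Connes--Thom isomorphism} \cite{K1,K2}. For any action of $G$ on a compact space, $\psi_2$ is an isomorphism.

\item[(K2)] \emph{Finite propagation} \cite[Ch.~10]{HR}. The class $[D_n]$ does not depend on $\chi$. Given $\varepsilon>0$, one can choose $\chi$ so that $\chi(D)$ moves supports in $L$ by less than $\varepsilon$.

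\item[(K3)] \emph{Bott periodicity} \cite{At,HR}. Let $W\subset L$ be a small ball about $e$. The $R(\Gamma)$-module $K^n_\Gamma(W)$ is freely generated by a class $\beta_n$ whose pairing with the Dirac class $[L^2(L,S),\chi(D)]$ is $1$. The restriction of $\beta_2$ to the centre is a unit times $1-\zeta$ in $R(\T)=\Z[\zeta^{\pm1}]$. The class $\beta_3$ is represented by a smooth map $u_0:W\to U(2)$ equal to $1$ off a compact set. With the usual matching of orientations, $\int_W\Ch\beta_n=1$.

\item[(K4)] \emph{Low dimensions.} If $X$ is a locally compact separable metrizable space of covering dimension at most $2$, then
$(\operatorname{rank},c_1):K^0(X)\to\check H^0_c(X;\Z)\oplus\check H^2_c(X;\Z)$
is an isomorphism. (On a finite $2$-complex a bundle is determined by its rank and $c_1$, and all values of $c_1$ occur. The one-point compactification of $X$ is an inverse limit of such complexes \cite[\S1.13]{En}, and both theories are continuous.)
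\end{enumerate}

\section{Bott elements at marked points}

Let $Z\subset\Omega$ be compact and let $V\subset L$ be a relatively compact open neighbourhood of $e$. Suppose that both are $\Gamma$-invariant and that $(z,v)\mapsto zv$ is an open embedding of $Z\times V$ in $\Omega$. For $a\in C_0(V)$ and a kernel $k\in C_c(V\times V)$, define $j(a)\in C(\Omega)$ and $\iota(k)\in C_c(\Omega\times L)$ by
\[
j(a)(zv)=a(v),\qquad \iota(k)(zv,v^{-1}w)=k(v,w)\qquad(z\in Z,\ v,w\in V),
\]
and by zero elsewhere. For fixed $\omega$, the sets $gV$ with $\omega g\in Z$ are disjoint. In $\pi_\omega$, the elements $j(a)$ and $\iota(k)$ act as a copy of $a$ and of $k$ on each of these sets, and as zero elsewhere. Hence $\iota$ extends to a $*$-homomorphism from $\K=\K(L^2(V))$ to $B$.

Choose a real $\Gamma$-invariant $\phi\in C_c(V)$ with $\|\phi\|_2=1$. Then $p=\iota(|\phi\rangle\langle\phi|)$ is an invariant projection in $B$.

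\begin{lemma}\label{local}
$\psi_n(j_*\beta_n)=[p]$, and $\tau_*[p]=\mu(ZV)/|V|$.
\end{lemma}

\begin{proof}
Since $\mu$ is invariant, its image under $ZV\to V$ is a multiple of Haar measure. So $\tau_*[p]=\int j(\phi^2)\,d\mu=\mu(ZV)/|V|$.

Take a small ball $W$ about $e$ and a real $\Gamma$-invariant $\rho\in C_c(V)$ equal to $1$ on $W$. By (K2), we may assume that $\chi(D)$ moves supports by less than the distance from $\operatorname{supp}\rho$ to $L\setminus V$. Put
\[
Q=j(\rho)\chi(D)j(\rho)\ \text{ on }B\otimes S,\qquad T=\rho\,\chi(D)\rho\ \text{ on }L^2(V,S).
\]
For $a\in C_0(W)$, the operator $(Q-\chi(D))j(a)=[j(\rho),\chi(D)]\,j(a)$ is compact. So $Q$ represents $j^*[D_n]\in KK^\Gamma_n(C_0(W),B)$. In the same way, $T$ represents the Dirac class of $W$.

By the choice of $\chi$, the operator $\pi_\omega(Q)$ is a direct sum of copies of $T$, one on each set $gV$. Extending $\iota$ to matrices, we therefore have
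\begin{align*}
Q\,\iota(k)&=\iota(Tk), & j(a)\,\iota(k)&=\iota(ak),\\
[Q,j(a)]&=\iota([T,a]), & (Q^2-1)j(a)&=\iota\big((T^2-1)a\big).
\end{align*}
The map $\xi\otimes f\mapsto\iota(|\xi\rangle\langle\phi|)f$ identifies $L^2(V)\otimes pB$ equivariantly with $\overline{\iota(\K)B}$. By the first line, $Q$ and $j(a)$ preserve the submodule
\[
E=\overline{\iota(\K)B}\otimes S\cong L^2(V,S)\otimes pB
\]
and act on it as $T\otimes1$ and $a\otimes1$. The operators in the second line are norm limits of sums of rank-one operators $|\xi\rangle\langle\eta|$ with $\xi,\eta\in E$.

So the module of continuous paths $[0,1]\to B\otimes S$ that end in $E$, with $Q$ and $j$ acting pointwise, is a homotopy of Kasparov cycles. It shows that
\[
j^*[D_n]=[L^2(V,S),T]\otimes_\C[p].
\]
Now pair with $\beta_n$ and use (K3).
\end{proof}

For a marker $Z$, the embedding \eqref{box} defines a class
\[
\beta_Z=j_*\beta_2\in K^0_\T(\Omega).
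\]
For a clopen set $U\subset\Xi$, the embedding of $U\times\T V$ defines $[u_U]=j_*\beta_3\in K^1(\Omega)$. Explicitly, $u_U(zg)=u_0(g)$ for $z\in U$ and $g\in W$, and $u_U=1$ elsewhere.

\begin{corollary}\label{cor}
For every marker $Z$ we have $\tau_*\psi_2(\beta_Z)=\nu(Z)$. For every clopen $U\subset\Xi$,
\[
\psi_2(\beta_{U\T})=\psi_3[u_U],\qquad
\tau_*\psi_3[u_U]=\mu^t(U)=\big\langle\Ch[u_U],[C_{\mu^t}]\big\rangle .
\]
\end{corollary}

\begin{proof}
Both traces are given by Lemma~\ref{local}. Apply that lemma with $n=2$ to $U\T$, $V$ and a radial $\phi$, and with $n=3$ to $U$, $\T V$ and the function $\theta v\mapsto\phi(v)$. The two projections in $A$ are the same function, namely
\[
(zv,\,v^{-1}w\theta)\longmapsto\phi(v)\phi(w)\qquad(z\in U\T,\ v,w\in V,\ \theta\in\T).
\]
Finally, the Chern form of $u_U$ is supported in $UW\cong U\times W$, where it is the Chern form of $u_0$. Its pairing with $C_{\mu^t}$ is $\mu^t(U)\int_W\Ch\beta_3=\mu^t(U)$.
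\end{proof}

\section{The symmetric tilings}

\begin{lemma}\label{six}
The set $F$ consists of six $\T$-orbits $F_1,\dots,F_6$, each with stabilizer $\{\pm1\}$. There are markers $Z_i$ with $Z_i\cap F=F_i$ whose densities are
$\frac3{22},\frac2{11},\frac3{22},\frac2{11},\frac5{264},\frac1{264}$.
All six numbers lie in $M$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.45,baseline=(current bounding box.center)]
\draw[thick] (0,0)--(5,0)--(4,2)--cycle;
\draw (2,0)--(2,1)--(4,0)--(4,2);
\draw (2,1)--(4,1);
\foreach \x/\y in {1/0,2/0,3/0,4/0,3/1,4/1} {\fill (\x,\y) circle (1.4pt);}
\node[left] at (0,0) {$\w a$};
\node[above left] at (2,1) {$\w m$};
\node[above] at (4,2) {$\w c$};
\node[right] at (5,0) {$\w b$};
\foreach \x in {1,2,3,4} {\node[below] at (\x,0) {\scriptsize$(\x,0)$};}
\node at (1.45,0.3) {$t_1$};
\node at (2.55,0.3) {$t_2$};
\node at (3.5,0.65) {$t_3$};
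\node at (3.5,1.35) {$t_4$};
\node at (4.35,0.55) {$t_5$};
\end{tikzpicture}\quad
{\small
\begin{tabular}{c|ccc|c}
 & $\w a$ & $\w c$ & $\w b$ & \\ \hline
$t_1$ & $(0,0)$ & $(2,0)$ & $(2,1)$ & $-$\\
$t_2$ & $(4,0)$ & $(2,0)$ & $(2,1)$ & $+$\\
$t_3$ & $(2,1)$ & $(4,1)$ & $(4,0)$ & $+$\\
$t_4$ & $(2,1)$ & $(4,1)$ & $(4,2)$ & $-$\\
$t_5$ & $(4,2)$ & $(4,0)$ & $(5,0)$ & $-$
\end{tabular}}
\caption{The image of a tile under $\sigma$. The signs give handedness relative to the large triangle. The dots are the new nodes.}
\label{fig}
\end{figure}

\begin{proof}
A tile is a right triangle with legs $1$ and $2$, so it has area $1$. Regard it as a quadrilateral with \emph{corners} $\w a$ (the smallest angle), $\w m$ (the midpoint of the long leg), $\w c$ (the right angle) and $\w b$. It then has three unit \emph{sides} and a hypotenuse. The substitution turns a unit side into a hypotenuse, and a hypotenuse into five unit sides. By induction on supertiles, tiles always meet side to side. Call a point where corners meet a \emph{node}.

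\smallskip
\emph{Step 1: sides.}
Call a side \emph{even} if its two tiles have the same handedness. Two tiles sharing a hypotenuse form a rectangle, called a \emph{domino}, if the hypotenuse is even. Otherwise they form a mirror-symmetric \emph{kite}. Let $d$, $k$ and $d'$ be the densities of dominoes, kites and even unit sides. Then $d+k=\frac12$.

The interior of Figure~\ref{fig} contains one even hypotenuse ($t_2|t_3$) and one even unit side ($t_4|t_5$). When a unit side becomes a hypotenuse, the handedness on both sides is reversed, so evenness is preserved. When a hypotenuse becomes five unit sides, the signs along it are $-,-,+,+,-$. In a domino this sequence faces its reverse, and the first, third and fifth sides are even. In a kite none is even. Since $\sigma$ multiplies areas by $5$,
\[
5d=1+d',\qquad 5d'=1+3d,\qquad\text{so}\qquad d=\tfrac3{11},\quad d'=\tfrac4{11},\quad k=\tfrac5{22}.
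\]
Let $Z_1$ and $Z_2$ mark the midpoints of the even hypotenuses and of the even unit sides, respectively, between right-handed tiles. Define $Z_3$ and $Z_4$ in the same way with left-handed tiles. We have just seen that $\sigma$ maps $Z_1\to Z_2\to Z_3\to Z_4\to Z_1$. By reflection symmetry, $\nu(Z_1)=\nu(Z_3)=\frac3{22}$ and $\nu(Z_2)=\nu(Z_4)=\frac2{11}$.

\smallskip
\emph{Step 2: nodes.}
Call a node of $\omega$ \emph{old} if it is the image of a node of $\sigma^{-1}\omega$, and \emph{new} otherwise. Reading along the legs from $\w a$ to $\w b$, the substitution splits corners by the rule
\[
\w a\mapsto\w a,\qquad \w m\mapsto\w{bbaa},\qquad \w c\mapsto\w{ba},\qquad \w b\mapsto\w b .
\]
So the corners around an old node form a cyclic word in $\w a$ and $\w b$, which further substitutions do not change. Every new node has a corner $\w c$ or $\w m$, so being old is a local property.

The table lists all new nodes. It is read off from Figure~\ref{fig}: the point $(i,0)$ is glued to $(i,0)$ in a kite and to $(5-i,0)$ in a domino. A dot separates two half-planes.
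\[
\begin{array}{l|l|l|l}
\text{in the image of each}&\text{position}&\text{corners}&\text{word after applying }\sigma\\ \hline
\text{tile}&(3,1)&\w m\cdot\w m&\w{aabb}\cdot\w{bbaa}\\
&(4,1)&\w m\cdot\w{cc}&\w{aabb}\cdot\underline{\w a}\w{bba}\\ \hline
\text{kite}&(1,0),\ (3,0)&\w m\cdot\w m&\w{aabb}\cdot\w{bbaa}\\
&(2,0)&\w{cc}\cdot\w{cc}&\w{baab}\cdot\w{baab}\\
&(4,0)&\w{abc}\cdot\w{cba}&\w{abba}\cdot\w{abba}\\ \hline
\text{domino}&(1,0),\ (4,0)&\w m\cdot\w{abc}&\w{aabb}\cdot\underline{\w a}\w{bba}\\
&(2,0),\ (3,0)&\w m\cdot\w{cc}&\w{aabb}\cdot\w{baa}\underline{\w b}
\end{array}
\]
Every interior node of a supertile was new at some stage, so the last column contains the words of all old nodes. Only the cyclic word $(\w{aabb})^2$ has a nontrivial cyclic symmetry. Call a corner at an old node \emph{lone} if its letter differs from both neighbours. The lone corners are underlined. Let $x$ be their density.

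Each corner $\w a$ or $\w b$ lies between a hypotenuse and a unit side, so these two kinds of side alternate around an old node. At a node with word $(\w{aabb})^2$, the hypotenuses therefore either all separate equal letters or all separate different letters. Let $Z_5$ and $Z_6$ mark these two kinds of node. In each case the eight tiles are determined up to rotation and form a patch invariant under the half-turn.

Since $\sigma$ exchanges the two kinds of side, it maps $Z_5\to Z_6\to Z_5$. It sends the kite nodes $(2,0)$ and $(4,0)$ to nodes marked by $Z_5$, because the unit sides on the mirror axis become hypotenuses. The old nodes of $\sigma\omega$ are the images of the old and the new nodes of $\omega$. In $\omega$, the images of tiles, kites and dominoes have densities $1/5$, $k/5$ and $d/5$. So the table gives
\[
5\nu(Z_5)=\nu(Z_6)+\frac{2k}5,\qquad 5\nu(Z_6)=\nu(Z_5),\qquad 5x=x+\frac{1+4d}5 .
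\]
Hence $\nu(Z_5)=\frac5{264}$, $\nu(Z_6)=\frac1{264}$ and $x=\frac{23}{220}$.

\smallskip
\emph{Step 3: the densities lie in $M$.}
The density of any locally defined family of corners lies in $M$. Indeed, it is the integral over $\Xi$ of the number of such corners on the tile at the origin. By reflection symmetry, the lone corners of right-handed tiles have density $x/2=\frac{23}{440}$. The $\w a$-corners of right-handed tiles at nodes marked by $Z_6$ have density $2\nu(Z_6)=\frac1{132}$. So $M$ contains
\[
\tfrac7{132}-\tfrac{23}{440}=\tfrac1{1320},
\]
and each $\nu(Z_i)$ is an integer multiple of this number.

\smallskip
\emph{Step 4: the set $F$.}
Since $\sigma$ is a bijection commuting with $\T$, we have $\sigma F=F$. Let $\omega\in F$. The origin is not interior to a tile, so it is a node or the midpoint of an even side. If it is a node of $\omega$, then it is also a node of $\sigma^{-1}\omega$, because $\sigma$ sends midpoints of sides to midpoints of sides. It is then an old node with a symmetric word. Thus $F$ lies in the disjoint union of the $Z_i$, and all its stabilizers are $\{\pm1\}$.

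Suppose that $\omega,\omega'\in F\cap Z_i$. For arbitrarily large $r$, the tilings $\sigma^{-r}\omega$ and $\sigma^{-r}\omega'$ both lie in $Z_1$ or both lie in $Z_5$. Their tiles at the origin then agree up to rotation. Applying $\sigma^r$, we see that $\omega$ and $\omega'$ agree up to rotation on arbitrarily large discs. So they lie on one $\T$-orbit.

Conversely, $Z_1$ and $Z_5$ are nonempty, having positive density. If $\omega$ lies in either, its tiles at the origin form a symmetric patch, so every limit point of $(\sigma^r\omega)_{r\ge0}$ lies in $F$. Each of the compact sets $Z_i$ contains such a limit point.
\end{proof}

\section{Proof of the theorem}

\subsection*{The decomposition}
By Lemma~\ref{six}, $K^1_\T(F)=0$ and $K^0_\T(F)=R(\{\pm1\})^6$. Here $R(\{\pm1\})=\Z1\oplus\Z\epsilon$, with $\epsilon$ the sign character. Since $\T$ acts freely off $F$, the pair $(\Omega,F)$ gives an exact sequence
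\[
0\longrightarrow K^0(Y)\longrightarrow K^0_\T(\Omega)\longrightarrow R(\{\pm1\})^6 .
\]
As $\Omega$ is connected, the image of the last map lies in the subgroup of six-tuples whose entries have equal dimension. This subgroup has a basis consisting of $(1,\dots,1)$ and the six tuples with one entry $1-\epsilon$ and the others zero.

The class $1$ restricts to $(1,\dots,1)$. Since \eqref{box} is injective and equivariant, a point $zv$ can be fixed by the half-turn only if $v=0$. Hence $Z_iV\cap F=F_i$. By (K3), the class $\beta_{Z_i}$ restricts to $\pm(1-\epsilon)$ on $F_i$ and to zero on the other five circles. Therefore
\[
K^0_\T(\Omega)=\Z\cdot1\ \oplus\ \bigoplus_{i=1}^6\Z\,\beta_{Z_i}\ \oplus\ K^0(Y).
\]
By (K1), $\psi_2$ carries this to a decomposition of $K_0(A)$.

\subsection*{The group $K^0(Y)$}
Let $Y_1\subset Y$ be the closed subset where the origin lies on the boundary of a tile. If $\omega\notin F$, the patch $P$ of its tiles meeting a sufficiently large disc about $0$ has trivial stabilizer in $\T$. So \eqref{box}, for $Z=[P]\T$, identifies $[P]\times V$ with a neighbourhood of the class of $\omega$ in $Y$. In this chart $Y_1$ is the product of $[P]$ with a finite union of segments. Thus $\dim Y\le2$ and $\dim Y_1\le1$.

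A class in $K^0(Y)$ has rank zero, because its rank is constant on $\Omega$ and vanishes on $F$. So (K4) shows that $c_1:K^0(Y)\to\check H^2_c(Y;\Z)$ is an isomorphism. Since $\check H^2_c(Y_1;\Z)=0$, it also shows that the restriction $K^0(Y)\to K^0(Y_1)$ is zero. Hence $K^0(Y\setminus Y_1)\to K^0(Y)$ is onto. But
\[
Y\setminus Y_1\cong\big([t^+]\times\operatorname{int}t^+\big)\sqcup\big([t^-]\times\operatorname{int}t^-\big)\cong\Xi\times\R^2 .
\]
By Bott periodicity, its $K^0$-group is generated by the products of the Bott class with indicator functions of clopen sets $U\subset\Xi$. These products are the classes $\beta_{U\T}$. So
\begin{equation}\label{gen}
K^0(Y)\text{ is generated by the classes }\beta_{U\T},\quad U\subset\Xi\text{ clopen}.
\end{equation}

\subsection*{The traces}
(a) By naturality, $\psi_2(1)$ comes from $K_0(C^*(G))$. On $C^*(G)$ the trace is $f\mapsto f(e)$. Fourier transformation in the translation variable embeds $C^*(G)$ in $C_0(\R^2,\K(L^2\T))$ and turns this trace into $\int_{\R^2}\operatorname{Tr}$. Every class in $K^0(\R^2)$ has rank zero at each point. So $\tau_*\psi_2(1)=0$.

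(b) By Corollary~\ref{cor}, $\tau_*\psi_2(\beta_{Z_i})=\nu(Z_i)$. Now apply Lemma~\ref{six}.

(c) By \eqref{gen}, any $b\in H$ is a finite sum $\sum_i m_i\,\psi_2(\beta_{U_i\T})$ with $m_i\in\Z$. Put $u=\prod_i u_{U_i}^{m_i}$. Corollary~\ref{cor} gives $b=[u]\otimes_{C(\Omega)}[D_3]$ and
\[
\tau_*(b)=\sum_i m_i\,\mu^t(U_i)=\big\langle\Ch[u],[C_{\mu^t}]\big\rangle .
\]

(d) The last formula shows that $\tau_*(H)=M$. Combine this with (a) and (b). \qed

\begin{remark}
In \cite[\S4.4]{M1} the Chern character formula is also stated for $b=\psi_2\psi_1[u]$ with $[u]$ arbitrary. Here $\psi_1:K^1(\Omega)\to K^0_\T(\Omega)$ is the product with the Dirac operator along the rotation orbits. This version follows too.

Let $X_1,X_2$ generate the unit translations, and let $X_3$ generate the rotations with period $1$. For $y\in K^0_\T(\Omega)$,
\[
\tau_*\psi_2(y)=\int_\Omega\Ch(y)(X_1,X_2)\,d\mu ,
\]
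since both sides equal $0$ on $1$ and $\nu(Z)$ on $\beta_Z$, and these classes generate. Forgetting equivariance, $\psi_1[u]$ is the index of the Toeplitz family with symbol $\tilde u(\omega,\theta)=u(\omega\theta)$. By Bott periodicity, this means that $[\tilde u]=[u]\times1+\psi_1[u]\times\beta_1$ in $K^1(\Omega\times\T)$, where $\beta_1\in K^1(\T)$ has index $1$. So $\Ch\psi_1[u]=\int_\T\Ch[\tilde u]$. As $\mu$ and $X_1\wedge X_2$ are rotation invariant,
\[
\tau_*\psi_2\psi_1[u]=\int_\Omega\Ch(u)(X_1,X_2,X_3)\,d\mu=\big\langle\Ch[u],[C_{\mu^t}]\big\rangle .
\]
\end{remark}

\end{document}
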